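\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Symplectic multiplicity spaces by elimination]
{An elementary construction of the $SL_2^n$-action on symplectic
multiplicity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05, 05E10}
\keywords{symplectic group, branching algebra, multiplicity space}

\begin{abstract}
Yacobi proved two theorems about the branching algebra $\B$ of the pair
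$(Sp_{2n-2},Sp_{2n})$. The first identifies $\B$ with a branching algebra
for $(GL_{n-1},GL_{n+1})$. The second makes each multiplicity space,
canonically, an irreducible module for a product of $n$ copies of $SL_2$.
We give short, self-contained proofs of both. The tools are Gaussian
elimination, unique factorization of polynomials and Schur's lemma. No
branching rule is assumed, and the action is given by a formula. We also
determine exactly in what sense the action is unique.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a direct route to Yacobi's resolution \cite{Y} of the
multiplicities in symplectic branching. An irreducible representation of
$Sp_{2n}$ may contain an irreducible representation of $Sp_{2n-2}$ many
times, and the problem is to split the resulting multiplicity space into
lines without making choices.

All of these spaces occur as graded components of one algebra,
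\[
\B=\OO(\overline U_{C_n}\backslash Sp_{2n}/U_{C_{n-1}}),
\]
on which the centralizer $SL_2$ of $Sp_{2n-2}$ acts. (The notation is
explained in Section \ref{sec:prelim}.)

The first theorem of \cite{Y} says that $\B$ is isomorphic to the analogous
algebra $\B'$ of polynomials on $n\times(n+1)$ matrices. It is proved there
by comparing Zhelobenko's systems of differential equations for the two
groups. We observe instead that, by block elimination, an element of $\B$
is a polynomial in the upper left $n\times(n+1)$ corner divided by a power
of one maximal minor. An element of $SL_2$ turns that minor into another
one, so there is no denominator.

The second theorem extends the action of $SL_2$ to a canonical action of
$L=SL_2\times\cdots\times SL_2$ ($n$ factors) which is irreducible on each
multiplicity space. The proof in \cite{Y} needs a character computation, a
surjectivity theorem for Cartan products, and an inductive construction of
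compatible isomorphisms. We replace all three by restricting functions to
one affine subspace of matrices. This shows that each multiplicity space
consists of a fixed $SL_2$-invariant times the polynomials of prescribed
multidegree in $n$ pairs of minors. The $k$-th factor of $L$ acts on the
$k$-th pair.

The closest earlier work is that of Kim and Yacobi \cite{KY}. The minors
used below are theirs, and so is the basis of $\B$ that results. They obtain
the basis by counting standard monomials against the known symplectic
multiplicity formula. They then quote the action of $L$ from \cite{Y} and
show that their basis is its weight basis. Here both the action and the
multiplicity formula are deduced from a direct description of $\B$.

Two ideas in our argument are old. Restricting highest weight vectors to
triangular matrices is Zhelobenko's method \cite{Z}, and Step 3 of Section
\ref{sec:slice} is a form of the easy half of his theorem on indicator
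systems. Removing denominators by comparing two charts is the usual
codimension two argument; see \cite{BFZ} for its use in cluster theory and
\cite{Fei} for other branching algebras. Different bases of the multiplicity
spaces come from twisted Yangians \cite{M} and from essential monomials
\cite{MY}. None of the results of these works is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

We work over $\bbC$, fix $n>1$, and mostly keep the notation of \cite{Y}.

\subsection{The two branching algebras}

Let $s$ be the $n\times n$ matrix with $1$ on the antidiagonal and $0$
elsewhere, and let $Sp_{2n}$ be the group of the form
$\left(\begin{smallmatrix}0&s\\-s&0\end{smallmatrix}\right)$. The elements
fixing the basis vectors $e_n$ and $e_{n+1}$ form $Sp_{2n-2}$. Those fixing
all the other basis vectors form a copy of $SL_2$, which commutes with
$Sp_{2n-2}$.

Let $M$ be the space of $n\times(n+1)$ matrices. The group $GL_n$ acts on
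$M$ from the left. From the right, $GL_{n-1}$ acts on the first $n-1$
columns and $SL_2$ acts on the last two.

Write $\overline U_{C_n}\subset Sp_{2n}$ and $\overline U_n\subset GL_n$ for
the lower unitriangular subgroups, and $U_{C_{n-1}}\subset Sp_{2n-2}$ and
$U_{n-1}\subset GL_{n-1}$ for the upper unitriangular ones. The algebras of
regular functions invariant under these groups are
\[
\B=\OO(\overline U_{C_n}\backslash Sp_{2n}/U_{C_{n-1}}),\qquad
\B'=\OO(\overline U_n\backslash M/U_{n-1}).
\]
A regular function $f$ on $Sp_{2n}$ (resp.\ $M$) has \textbf{degree}
$(\mu,\lambda)\in\bbZ^{n-1}\times\bbZ^n$ if
\begin{equation}\label{eq:degree}
f(\overline b\,g\,b)=
\prod_{i=1}^{n}\overline b_{ii}^{\,\lambda_i}
\prod_{i=1}^{n-1}b_{ii}^{\,\mu_i}\cdot f(g)
\end{equation}
for all lower triangular $\overline b$ in $Sp_{2n}$ (resp.\ $GL_n$) and all
upper triangular $b$ in $Sp_{2n-2}$ (resp.\ $GL_{n-1}$). Denote the space of
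these functions by $W^{\lambda/\mu}$ (resp.\ $V^{\lambda^+/\mu}$).
Decomposing under the diagonal tori gives gradings
\[
\B=\bigoplus W^{\lambda/\mu},\qquad \B'=\bigoplus V^{\lambda^+/\mu}.
\]
The \textbf{natural action} of $SL_2$, given by $(h.f)(g)=f(gh)$, preserves
every component.

When $\mu$ and $\lambda$ are partitions, highest weight theory identifies
$W^{\lambda/\mu}$ with the multiplicity space of the $Sp_{2n-2}$-module of
highest weight $\mu$ in the $Sp_{2n}$-module of highest weight $\lambda$.
Likewise $V^{\lambda^+/\mu}$ is the multiplicity space for
$(GL_{n-1},GL_{n+1})$ attached to $\mu$ and $\lambda^+=(\lambda,0)$; see
\cite{GW}. We need only the definition \eqref{eq:degree}.

\subsection{Notation}

Put $\mu_n=\lambda_{n+1}=0$ and $d_+=\max(d,0)$. Given $(\mu,\lambda)$, set
$x_1=\lambda_1$, $y_n=0$, $m_0=m_n=0$, and for $1\le k<n$
\[
y_k=\max(\mu_k,\lambda_{k+1}),\qquad
x_{k+1}=\min(\mu_k,\lambda_{k+1}),\qquad
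m_k=(\lambda_{k+1}-\mu_k)_+ .
\]
For $1\le k\le n$ define
\begin{equation}\label{eq:r}
r_k=x_k-y_k=\lambda_k-\mu_k-m_{k-1}-m_k .
\end{equation}
The $r_k$ are all nonnegative exactly when $\mu$ and $\lambda$ are
partitions with $\lambda_k\ge\mu_k\ge\lambda_{k+2}$ for $1\le k<n$. This is
the double interlacing condition $\mu\ll\lambda$. When it holds,
$x_1\ge y_1\ge\dots\ge x_n\ge y_n$ lists the entries of $\mu$ and
$\lambda^+$ in order, so the $r_k$ agree with those of \cite{Y}.

Let $v=(v_1,\dots,v_n)$ be a tuple of row vectors in $\bbC^2$. Let
$A^{\lambda/\mu}$ be the space of polynomials $Q(v)$ that are homogeneous of
degree $r_k$ in $v_k$ for each $k$. The group $L=(SL_2)^n$ acts on
polynomials by
\[
(g.Q)(v)=Q(v_1g_1,\dots,v_ng_n).
\]
If $\mu\ll\lambda$, then $A^{\lambda/\mu}$ is the irreducible $L$-module
$F^{r_1}\otimes\dots\otimes F^{r_n}$, where $F^r$ is the space of binary
forms of degree $r$. Otherwise it is zero.

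Write $[j_1,\dots,j_k]\in\OO(M)$ for the minor on the first $k$ rows and the
columns $j_1,\dots,j_k$. With $\omega_k=(1,\dots,1,0,\dots,0)$ ($k$ ones),
the following minors lie in $\B'$:
\[
\begin{array}{lll}
\text{minor}&\text{degree }(\mu,\lambda)&\\[3pt]
\alpha_k=[1,\dots,k]&(\omega_k,\omega_k)&1\le k<n,\\
\beta_k=[1,\dots,k-1,n,n+1]&(\omega_{k-1},\omega_{k+1})&1\le k<n,\\
\xi_k=[1,\dots,k-1,n]&(\omega_{k-1},\omega_k)&1\le k\le n,\\
\eta_k=[1,\dots,k-1,n+1]&(\omega_{k-1},\omega_k)&1\le k\le n.
\end{array}
\]
Put $\zeta_k=(\xi_k,\eta_k)$ and $\zeta=(\zeta_1,\dots,\zeta_n)$. For
$Y\in M$ and $h\in SL_2$ we have
\begin{equation}\label{eq:sl2}
\alpha_k(Yh)=\alpha_k(Y),\qquad \beta_k(Yh)=\beta_k(Y),\qquad
\zeta_k(Yh)=\zeta_k(Y)h .
\end{equation}
Finally, set
\[
c^{\lambda/\mu}=\prod_{k=1}^{n-1}
\alpha_k^{(\mu_k-\lambda_{k+1})_+}\,\beta_k^{(\lambda_{k+1}-\mu_k)_+}.
\]

\section{Main results}

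\subsection{Comparison of the branching algebras}

Let $\psi:Sp_{2n}\to M$ send a matrix to its upper left $n\times(n+1)$
corner.

\begin{theorem}[{\cite[Theorem 3.1]{Y}}]\label{thm:transfer}
Pullback by $\psi$ is an isomorphism $\B'\to\B$ of graded $SL_2$-algebras.
\end{theorem}

Once this is proved we identify $\B'$ with $\B$. Its components are as
follows (compare \cite[Section 3]{KY}).

\begin{proposition}\label{prop:explicit}
For every $(\mu,\lambda)$, the map $Q\mapsto c^{\lambda/\mu}\,Q(\zeta)$ is a
linear isomorphism from $A^{\lambda/\mu}$ onto $V^{\lambda^+/\mu}$.
\end{proposition}

In particular $W^{\lambda/\mu}\ne0$ if and only if $\mu\ll\lambda$, which is
the classical branching condition. By \eqref{eq:sl2} we also recover the
isomorphism of $SL_2$-modules $W^{\lambda/\mu}\cong\bigotimes_kF^{r_k}$ of
Wallach and Yacobi \cite{WY}.

\subsection{The action of $L$}

\begin{definition}
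An \textbf{order type} is a sequence $\sigma\in\{\ge,\le\}^{n-1}$. A pair
$(\mu,\lambda)$ has order type $\sigma$ if, for each $k<n$, the relation
$\sigma_k$ holds between $\mu_k$ and $\lambda_{k+1}$. The sum of the
$W^{\lambda/\mu}$ over these pairs is a subalgebra $\B_\sigma$ of $\B$.
\end{definition}

Every pair has at least one order type, so the $\B_\sigma$ span $\B$.

\begin{theorem}[{cf.\ \cite[Theorem 3.5]{Y}}]\label{thm:main}
There is exactly one representation $\Phi$ of $L$ on $\B$ such that
\begin{enumerate}
\item each nonzero $W^{\lambda/\mu}$ is an irreducible $L$-submodule,
isomorphic to $A^{\lambda/\mu}$;
\item $L$ acts on each $\B_\sigma$ by algebra automorphisms;
\item the diagonal subgroup $SL_2\subset L$ acts by the natural action.
\end{enumerate}
The representations satisfying just \textup{(1)} and \textup{(2)} are
precisely the conjugates $g\mapsto\Phi(hgh^{-1})$, with $h\in L$.
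\end{theorem}

\begin{remark}
In \cite{Y} uniqueness is asserted under (1) and (2), with (3) listed as a
further property. This can only hold up to conjugation, because a noncentral
$h$ changes $\Phi$ and preserves (1) and (2). The uniqueness proof in
\cite[Section 6.3]{Y} uses (3) implicitly, when it treats $L$-isomorphisms
as equivariant for the natural action. Theorem \ref{thm:main} covers both
readings.
\end{remark}

The diagonal torus of $Sp_{2n}$ meets $SL_2$ in a maximal torus. Let $T_L$
be the centralizer of that torus in $L$. It is the group of $n$-tuples of
diagonal matrices, and it depends on no further choice. For
$\gamma\in\bbZ^n$, write $\mu<\gamma<\lambda^+$ if
$\lambda_k\ge\gamma_k\ge\lambda_{k+1}$ for $k\le n$ and
$\gamma_k\ge\mu_k\ge\gamma_{k+1}$ for $k<n$.

\begin{corollary}[{\cite[Corollary 3.8]{Y}, \cite[Section 4]{KY}}]
\label{cor:lines}
The weight spaces of $T_L$ split each multiplicity space canonically into
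lines,
\[
W^{\lambda/\mu}=\bigoplus_{\mu<\gamma<\lambda^+}W^{\lambda/\gamma/\mu},
\qquad
W^{\lambda/\gamma/\mu}=\bbC\cdot c^{\lambda/\mu}
\prod_{k=1}^n\xi_k^{\gamma_k-y_k}\eta_k^{x_k-\gamma_k}.
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:transfer}}

The group $Sp_{2n}$ contains the matrices
\[
D(a)=\begin{pmatrix}a&0\\0&s(a^t)^{-1}s\end{pmatrix},\qquad
u(S)=\begin{pmatrix}I&S\\0&I\end{pmatrix},
\]
where $a\in GL_n$ and $S=sS^ts$, that is, $S$ is symmetric about the
antidiagonal. For a column $z\in\bbC^n$, let $S_z$ be the matrix with this
symmetry whose first column is $z$ and which vanishes outside its first
column and last row.

Write an element of $M$ as $(a\,|\,w)$ with $a$ square, so that
$\xi_n=\det a$. On the open set $\xi_n\neq0$ the regular map
\[
\theta(a\,|\,w)=D(a)\,u(S_{a^{-1}w})
\]
is a section of $\psi$. Hence $\psi$ has dense image, and we may regard
$\OO(M)$, through $\psi^*$, as a subring of the domain $\OO(Sp_{2n})$.

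Multiplying block matrices gives
\[
\psi(\overline b\,g\,b)=\overline b'\,\psi(g)\,b',\qquad
\psi(gh)=\psi(g)h .
\]
Here $\overline b\in Sp_{2n}$ is lower triangular, $b\in Sp_{2n-2}$ is upper
triangular, $\overline b'$ and $b'$ are their upper left blocks of sizes $n$
and $n-1$, and $h\in SL_2$. Every lower triangular $\overline b'\in GL_n$
and every upper triangular $b'\in GL_{n-1}$ occurs, as one sees by applying
$D$. So the inclusion $\OO(M)\subset\OO(Sp_{2n})$ is $SL_2$-equivariant, and
$W^{\lambda/\mu}\cap\OO(M)=V^{\lambda^+/\mu}$. It remains to show that
$\B\subset\OO(M)$.

Let $g\in Sp_{2n}$ have $\psi(g)=(a\,|\,w)$ with $a$ invertible. The top
half of $g$ is $(a\,|\,aS)$ for some $S$ with first column $z=a^{-1}w$, and
$S=sS^ts$ because $g$ is symplectic. Then $g\,(D(a)u(S))^{-1}$ is symplectic
with top half $(I\,|\,0)$, so it is an element $\overline u$ of
$\overline U_{C_n}$. Thus
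\[
g=\overline u\;\theta(\psi(g))\;u(S-S_z).
\]
The first column of $S-S_z$ is zero, so the last factor fixes $e_n$ and
$e_{n+1}$ and lies in $U_{C_{n-1}}$. Every $f\in\B$ therefore equals
$(f\circ\theta)\circ\psi$ wherever $\xi_n\ne0$. This proves that
$\B\subset\OO(M)[\xi_n^{-1}]$.

The element $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of
$SL_2$ preserves $\B$ and $\OO(M)$, and sends $\xi_n$ to $\eta_n$. Hence
also $\B\subset\OO(M)[\eta_n^{-1}]$. The determinants $\xi_n$ and $\eta_n$
are irreducible and not proportional, so
\[
\B\subset\OO(M)[\xi_n^{-1}]\cap\OO(M)[\eta_n^{-1}]=\OO(M).
\]
This proves Theorem \ref{thm:transfer}. \qed

\section{Proof of Proposition \ref{prop:explicit}}\label{sec:slice}

We restrict functions on $M$ to the matrices
\[
X(v)=\left(\begin{array}{ccc|c}
1&&&v_1\\ &\ddots&&\vdots\\ &&1&v_{n-1}\\ 0&\cdots&0&v_n
\end{array}\right).
\]
On them $\alpha_k=1$, $\zeta_k=v_k$ and $\beta_k=\Delta_k$, where
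$\Delta_k=\det(v_k,v_{k+1})$.

Let $0\ne Q\in A^{\lambda/\mu}$. By the table of degrees and \eqref{eq:r},
the degree $(\mu',\lambda')$ of $c^{\lambda/\mu}Q(\zeta)$ satisfies
\[
\lambda'_k-\mu'_k=r_k+m_{k-1}+m_k=\lambda_k-\mu_k\quad(k\le n),\qquad
\mu'_k-\lambda'_{k+1}=\mu_k-\lambda_{k+1}\quad(k<n).
\]
Since $\mu'_n=\mu_n=0$, these equations force
$(\mu',\lambda')=(\mu,\lambda)$. The restriction of
$c^{\lambda/\mu}Q(\zeta)$ is
\begin{equation}\label{eq:restriction}
Q\prod_{k=1}^{n-1}\Delta_k^{m_k},
\end{equation}
which is nonzero. So the map in the proposition is well defined and
injective.

To prove that it is onto, take $0\neq f\in V^{\lambda^+/\mu}$ and put
$P(v)=f(X(v))$.

\smallskip
\noindent\textbf{Step 1: $P$ determines $f$.}
By Gaussian elimination, a matrix at which $\alpha_1\cdots\alpha_{n-1}\ne0$
has the form $\overline b\,X(v)\,b$, with $\overline b\in GL_n$ lower
triangular and $b\in GL_{n-1}$ upper triangular. Such matrices are dense, so
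by \eqref{eq:degree} restriction is injective on $V^{\lambda^+/\mu}$. In
particular $P\ne0$.

\smallskip
\noindent\textbf{Step 2: $P$ is homogeneous of degree $\lambda_k-\mu_k$ in
$v_k$.}
To replace $v_k$ by $tv_k$ in $X(v)$, multiply row $k$ by $t$ and, if $k<n$,
divide column $k$ by $t$. Now apply \eqref{eq:degree}.

\smallskip
\noindent\textbf{Step 3: $\Delta_k^{m_k}$ divides $P$.}
Fix $k<n$ and write $P=\Delta_k^{\,j}R$ with $R$ not divisible by
$\Delta_k$. Let $P\langle w\rangle$ and $R\langle w\rangle$ denote the
results of substituting $w$ for $v_k$. Then $R\langle v_{k+1}\rangle\ne0$.
Otherwise $R$, being homogeneous in $v_k$, would vanish whenever $v_k$ is a
multiple of $v_{k+1}$. These points are dense in the zero set of the
irreducible polynomial $\Delta_k$, so $\Delta_k$ would divide $R$.

For $t\ne0$, let $g_t\in GL_n$ be the identity outside rows and columns
$k,k+1$, where it has the block
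\[
\begin{pmatrix}t&1\\-1&0\end{pmatrix}=
\begin{pmatrix}t&0\\-1&t^{-1}\end{pmatrix}
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}.
\]
Applied to $X(v)$, the right factor replaces $v_k$ by $v_k+t^{-1}v_{k+1}$.
If $k<n-1$ it also creates an entry in position $(k,k+1)$, which a column
operation from $U_{n-1}$ removes. The left factor is lower triangular. So
\eqref{eq:degree} and Step 2 give
\begin{align*}
f(g_tX(v))
&=t^{\lambda_k-\lambda_{k+1}}\,P\langle v_k+t^{-1}v_{k+1}\rangle\\
&=t^{\mu_k-\lambda_{k+1}}\,P\langle tv_k+v_{k+1}\rangle
 =t^{\,j+\mu_k-\lambda_{k+1}}\,\Delta_k^{\,j}\,
  R\langle tv_k+v_{k+1}\rangle .
\end{align*}
The left side is a polynomial in $t$, and $R\langle tv_k+v_{k+1}\rangle$ is
nonzero at $t=0$. Hence $j\ge\lambda_{k+1}-\mu_k$, and so $j\ge m_k$.

\smallskip
The $\Delta_k$ are pairwise coprime, so by Step 3 the polynomial $P$ has the
form \eqref{eq:restriction} for some polynomial $Q$. By Step 2 and
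\eqref{eq:r}, $Q\in A^{\lambda/\mu}$. By Step 1,
$f=c^{\lambda/\mu}Q(\zeta)$. \qed

\section{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Existence.}
By Theorem \ref{thm:transfer} and Proposition \ref{prop:explicit}, we may
define $\Phi$ on each $W^{\lambda/\mu}$ by
\[
\Phi(g)\bigl(c^{\lambda/\mu}Q(\zeta)\bigr)
=c^{\lambda/\mu}\,(g.Q)(\zeta),\qquad Q\in A^{\lambda/\mu}.
\]
Property (1) holds by construction, and (3) follows from \eqref{eq:sl2}.

Suppose that $(\mu,\lambda)$ and $(\mu',\lambda')$ share an order type. Then
$\mu_k-\lambda_{k+1}$ and $\mu'_k-\lambda'_{k+1}$ never have opposite signs.
So the exponents in $c^{\lambda/\mu}$ and the numbers $r_k$ are additive,
and
\begin{equation}\label{eq:product}
c^{\lambda/\mu}Q(\zeta)\cdot c^{\lambda'/\mu'}Q'(\zeta)
=c^{(\lambda+\lambda')/(\mu+\mu')}\,(QQ')(\zeta).
\end{equation}
Since $g.(QQ')=(g.Q)(g.Q')$, property (2) follows.

\medskip
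\noindent\textbf{Uniqueness.}
By Proposition \ref{prop:explicit}, each of $\bbC\alpha_k$, $\bbC\beta_k$
and $E_k=\bbC\xi_k+\bbC\eta_k$ is a whole graded component. The proposition
also shows that $\B_\sigma$ is generated by all the $E_k$, the $\alpha_k$
for which $\sigma_k$ is $\ge$, and the $\beta_k$ for which $\sigma_k$ is
$\le$. A representation satisfying (2) is therefore determined by its values
on the minors. Under $\Phi$ the $\alpha_k$ and $\beta_k$ are fixed, and $L$
acts on $E_k$ through an isomorphism of its $k$-th factor with $SL(E_k)$.

Let $\Phi'$ satisfy (1) and (2). By (1) it is isomorphic to $\Phi$ on every
component. So it fixes $\alpha_k$ and $\beta_k$, and on $E_k$ we have
$\Phi'(g)=\tau_k\Phi(g)\tau_k^{-1}$ for some $\tau_k\in GL(E_k)$. Rescale
$\tau_k$ to have determinant $1$, and choose $h\in L$ with
$\Phi(h)|_{E_k}=\tau_k$ for all $k$. Every conjugate of $\Phi$ clearly
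satisfies (1) and (2). As $\Phi'(g)$ and $\Phi(hgh^{-1})$ agree on the
minors, they are equal.

If $\Phi'$ also satisfies (3), then $\tau_k$ commutes with the natural
action of $SL_2$ on $E_k$. By Schur's lemma it is a scalar, and so
$\Phi'=\Phi$. \qed

\begin{remark}
The main intermediate results of \cite{Y} can be read off from
\eqref{eq:product}. It identifies $\B_\sigma$ with the sum of the
$A^{\lambda/\mu}$ of order type $\sigma$ under multiplication of
polynomials. So the product of two nonzero components of $\B_\sigma$ is a
whole component \cite[Proposition 3.6]{Y}. A graded $SL_2$-algebra
automorphism of $\B_\sigma$ is a scalar on each generating component, so
this identification is unique up to scalars \cite[Proposition 3.7]{Y}.
\end{remark}

\section{Proof of Corollary \ref{cor:lines}}

The condition $\mu<\gamma<\lambda^+$ says that $y_k\le\gamma_k\le x_k$ for
all $k$. By Proposition \ref{prop:explicit}, the monomials in the corollary
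therefore form a basis of $W^{\lambda/\mu}$. The element
$(\operatorname{diag}(t_k,t_k^{-1}))_k$ of $T_L$ multiplies the monomial
indexed by $\gamma$ by $\prod_kt_k^{2\gamma_k-x_k-y_k}$. These characters
are distinct, so the monomials span the weight spaces. Both $\Phi$ and $T_L$
are canonical, and hence so is the decomposition. \qed

\end{document}
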